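\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title[Scaling up slowly decaying extrinsic curvature]{Scaling up slowly decaying extrinsic curvature: Fall-off thresholds for trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal method turns an asymptotically flat 3-metric and a transverse-tracefree (TT) tensor into maximal vacuum initial data. Bai and \'O Murchadha multiplied the TT tensor by a large constant and found that the mass diverges and trapped surfaces appear, provided that the tensor falls off like $r^{-6}$. We ask how much fall-off is needed. The energy diverges for every nonzero tensor with fall-off $r^{-\beta}$, $\beta>3/2$, and we find its rate of growth. Minimal surfaces appear whenever the fall-off is $o(r^{-3})$, and purely rotating axisymmetric data then contain trapped surfaces. This is sharp: there is a tensor on Euclidean space with fall-off $O(r^{-3})$ which produces no minimal or marginally trapped surface at any amplitude. Without symmetry, surfaces that are both future and past trapped appear whenever $\beta>4.9$, although the extrinsic curvature can no longer be neglected. They can be absent at every amplitude if $\beta<3+2/\sqrt5$.
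\end{abstract}

\maketitle

\section{Introduction}

A vacuum spacetime is determined by a 3-metric $\bar g$ and an extrinsic curvature $\bar K$ given on one slice. These must satisfy the constraints, so in practice one chooses free data and then solves an elliptic equation. It is hard to read off from the free data whether the solution contains a black hole. A natural expectation is that it does once the free data are strong enough. Here we test this expectation when the strength is put into the extrinsic curvature.

On a maximal slice the constraints require that $\bar K$ be transverse and tracefree (TT) and that the scalar curvature equal $|\bar K|^2$. Let $(M,g)$ be a smooth, complete, connected, orientable 3-manifold with one end, on which $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$ with $\tau>1/2$. We take $g$ in the positive Yamabe class and, after a preliminary conformal change, scalar-flat. Let $\sigma$ be a smooth TT tensor with
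\begin{equation}
\sigma\not\equiv0,\qquad |\sigma|=O(r^{-\beta}),\qquad \beta>3/2. \label{decay}
\end{equation}
For each $\alpha>0$ the Lichnerowicz equation
\begin{equation}
\nabla^2\phi+\frac18\alpha^8|\sigma|^2\phi^{-7}=0,\qquad \phi\to1\ \mbox{ at }\infty, \label{Lich}
\end{equation}
has a unique positive solution, with $\phi\ge1$ and $|\nabla\phi|=O(r^{-3/2})$ \cite{Cantor,CB}. The physical data are $\bar g_{ij}=\phi^4g_{ij}$ and $\bar K_{ij}=\alpha^4\phi^{-2}\sigma_{ij}$. We write $E$ and $E_0$ for the ADM energies of $\bar g$ and $g$.

By a surface we mean the smooth boundary of a compact region, not necessarily connected. If $n$ is its outward unit normal and $H$ its mean curvature in $\bar g$, the outgoing null expansions are $H_\pm=H\mp\bar K(n,n)$. As in \cite{BaOM}, we call the surface \emph{trapped} if both are negative, that is, if
\begin{equation}
H<-|\bar K(n,n)|.
\end{equation}
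Data with such a surface have both a future and a past apparent horizon \cite{AM}. We call $(g,\sigma)$ \emph{purely rotational} if both are invariant under a circle action which is a rotation of the asymptotic coordinates, and if $\sigma(X,X)=0$ for all $X$ orthogonal to its generator. This is the familiar $t$--$\varphi$ symmetry.

Beig and \'O Murchadha produced trapped surfaces by driving the Yamabe constant to zero, and in the second paper of \cite{BOM} they proposed scaling up the TT tensor instead. Bai and \'O Murchadha \cite{BaOM} did this for $|\sigma|^2=O(r^{-12})$, that is, for $\beta\ge6$. They showed that $E$ grows linearly in $\alpha$ and that large coordinate spheres become trapped. Their argument uses an expansion $\phi\approx1+E/2r$ and the smallness of $\bar K$, neither of which is available in the relevant region when $\beta<5$. We prove the following.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{decay}).

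(a) The ratio $(E-E_0)/\alpha$ is positive and nondecreasing, so $E\to\infty$ as $\alpha\to\infty$. The ratio has a finite limit if $\beta>5$. Otherwise
\begin{equation}
E=O(\alpha^{4/(\beta-1)})\ \ (\beta<5),\qquad E=O(\alpha(\log\alpha)^{1/8})\ \ (\beta=5), \label{rates}
\end{equation}
with matching lower bounds if $\int_{\rho<r<2\rho}|\sigma|^2dv\ge c\rho^{3-2\beta}$ for some $c>0$ and all large $\rho$.

(b) If $|\sigma|=o(r^{-3})$, then for all large $\alpha$ the data contain a surface with $H<0$ and a closed stable minimal surface. If $(g,\sigma)$ is also purely rotational, they contain a trapped surface.

(c) If $\beta>4.9$, then for all large $\alpha$ the data contain a trapped surface.}

\medskip\noindent{\bf Theorem 2.} {\it On Euclidean $\mathbb R^3$ there are smooth nonzero TT tensors with the following properties, which hold for every $\alpha>0$.

(a) There is one with $|\sigma|=O(r^{-3})$, and a purely rotational one with $|\sigma|=O(r^{-3}\log r)$, for which every surface has a point where $H_+>0$ and $H_->0$.

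(b) For each $\beta\in(3,3+2/\sqrt5)$ there is one with $|\sigma|=O(r^{-\beta})$ for which no surface is trapped.}

\medskip
Thus $3$ is the exact threshold for minimal surfaces, and for trapped surfaces in purely rotational data. For trapped surfaces in general the threshold is strictly larger. It lies between $3+2/\sqrt5\approx3.89$ and $4.9$, and we do not determine it.

Section 2 controls the conformal factor and Section 3 the energy. Sections 4 and 5 produce minimal and trapped surfaces, and Section 6 constructs the examples. A geometric lemma is proved in the Appendix.

The normalisation $\phi/\alpha$, its monotone limit and the use of monotone convergence for the energy come from \cite{BaOM}. We find our surfaces by minimising a prescribed mean curvature functional, the device known as Gromov's $\mu$-bubbles \cite{Gromov}. Our lemma is similar in spirit to Topping's diameter estimate \cite{Topping}. Earlier criteria without symmetry concern concentrations of matter \cite{SY} or surfaces trapped on average \cite{Malec}. The link between an $r^{-3}$ tensor and a cylindrical end is known from extreme Bowen--York data \cite{DG}. The second example uses rapid oscillations to imitate a smooth energy density, as in \cite{Burnett}.

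\section{Scaling the extrinsic curvature}

The function $\hat\phi=\phi/\alpha$ satisfies
\begin{equation}
\nabla^2\hat\phi+\frac18|\sigma|^2\hat\phi^{-7}=0,\qquad \hat\phi\to1/\alpha\ \mbox{ at }\infty. \label{hat}
\end{equation}
A positive subsolution lies below a positive supersolution if it does so on the boundary and at infinity, because their difference is subharmonic wherever it is positive. In particular, $\hat\phi$ is nonincreasing in $\alpha$. In Sections 2 and 3 we take $\alpha\ge1$, and constants do not depend on $\alpha$.

{\bf First}: $\hat\phi$ has a positive limit. Take a closed ball on which $\sigma\ne0$, and a smooth function $\chi$ which is positive inside it and zero on its boundary. For small $\epsilon$ the function $\epsilon\chi$ is a subsolution there, so $\hat\phi\ge\epsilon\chi$. As $\hat\phi$ is superharmonic, it dominates a fixed multiple of the capacity potential of a smaller ball. That potential is at least $c/r$ on the end, since $r^{-1}+r^{-1-\tau/2}$ is subharmonic for large $r$. Interior elliptic estimates now give
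\begin{equation}
\hat\phi\downarrow\psi>0\ \mbox{ smoothly on compact sets},\qquad \psi\ge c/r\ \mbox{ on the end}. \label{limit}
\end{equation}

{\bf Second}: the fall-off of $\sigma$ bounds $\hat\phi$ from above. Put $b(r)=r^{-(\beta-1)/4}$ if $\beta<5$, and $b(r)=r^{-1}(\log r)^{1/8}$ if $\beta=5$. In both cases differentiation gives $-\nabla^2b\ge c\,r^{-2\beta}b^{-7}$ for $r\ge r_0$, with $r_0$ large. For large $B$, therefore, $1/\alpha+Bb$ is a supersolution on $r\ge r_0$. It also dominates $\hat\phi$ at $r=r_0$, by monotonicity in $\alpha$. Hence
\begin{equation}
\phi\le1+B\alpha\,b(r),\qquad \psi\le B\,b(r)\qquad (r\ge r_0). \label{upper}
\end{equation}

{\bf Third}: if $|\sigma|=o(r^{-3})$, then $\epsilon r^{-1/2}$ is a supersolution near infinity for every $\epsilon>0$. It remains one after adding $1/\alpha+B_\epsilon r^{-3/4}$, which is superharmonic there, and we choose $B_\epsilon$ to dominate $\hat\phi$ on the inner boundary. Letting $\alpha\to\infty$ gives
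\begin{equation}
\psi=o(r^{-1/2}). \label{little}
\end{equation}

\section{Controlling the ADM energy}

The conformal transformation law for the energy reads
\begin{equation}
E-E_0=-\frac1{2\pi}\int\nabla^2\phi\,dv=\frac{\alpha}{16\pi}\int|\sigma|^2\hat\phi^{-7}dv. \label{energy}
\end{equation}
The last integral increases to $\int|\sigma|^2\psi^{-7}dv$, which is finite for $\beta>5$ by (\ref{limit}).

Now let $\beta\le5$, and for large $\alpha$ define $R$ by $\alpha b(R)=1$. This radius has the order displayed in (\ref{rates}). By (\ref{upper}), $\phi\le1+B$ on $r\ge R$. Let $\chi$ be a cutoff equal to 1 inside $r=R$ and to 0 outside $r=2R$, with $|\nabla^2\chi|\le CR^{-2}$. Then
\[
\int\chi(-\nabla^2\phi)\,dv=-\int\phi\nabla^2\chi\,dv\le CR.
\]
Since $\phi\ge1$ and $\alpha^8\le R^{2\beta-2}$, the region $r\ge R$ contributes at most $C\alpha^8R^{3-2\beta}\le CR$ to (\ref{energy}). So $E=O(R)$.

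For the lower bound, note that $\hat\phi\le(1+B)b$ on $r_0\le r\le R$, after increasing $r_0$ so that $b$ is decreasing. Under the hypothesis in Theorem 1(a), each shell $\rho<r<2\rho$ in this range, with $\rho$ large, contributes at least $c\,\alpha\rho^{3-2\beta}b(\rho)^{-7}$. If $\beta<5$, the shell with $\rho=R/2$ already gives $cR$. If $\beta=5$, the shell with $\rho=2^j$ gives $c\,\alpha j^{-7/8}$, and the sum is at least $c\,\alpha(\log R)^{1/8}=cR$. This proves Theorem 1(a).

\section{Appearance of minimal surfaces}

We write $S_r$ for the coordinate spheres. The following construction will be used twice. Take a smooth metric and a smooth function $h\ge0$ on a shell $r_1\le r\le r_2$. Among sets of finite perimeter with $\{r>r_2\}\subset F\subset\{r>r_1\}$, minimise
\begin{equation}
J(F)=|\partial F|-\int_{F\cap\{r<r_2\}}h\,dv. \label{J}
\end{equation}
A minimiser exists by compactness. In the open shell its boundary is a smooth embedded surface whose mean curvature, for the normal pointing out of $F$, equals $h$ \cite{reg}.

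Let $\nu$ be the unit normal to the spheres which points towards decreasing $r$. We say that $h$ satisfies the \emph{collar condition} if $h>{\rm div}\,\nu$ on some collar $r_2'\le r\le r_2$. This can be arranged by increasing $h$, with an arbitrarily small change in its $L^2$ norm. Every minimiser then contains the collar. Indeed, for $F^+=F\cup\{r>r_2'\}$ the divergence theorem gives
\[
J(F^+)-J(F)\le\int_{F^+\setminus F}({\rm div}\,\nu-h)\,dv.
\]
Suppose in addition that the closure of $F$ misses a sphere $S_{r_*}$ with $r_1<r_*<r_2$. Then $\partial(F\cap\{r>r_*\})$ is a smooth closed surface. Its outward normal points into $F$, so its mean curvature is $-h$. The task in each application is to find $r_*$.

To prove Theorem 1(b), use the metric $\psi^4g$ and fix $r_1$. There is a constant $a_0>0$, independent of $r_2$, with two properties.
\begin{itemize}
\item A properly embedded surface in $r_1<r<r_1+2$ which has mean curvature of modulus at most 1 and meets $S_{r_1+1}$ has area at least $a_0$. This is the monotonicity formula \cite{Simon}.
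\item If $F\subset\{r>r_1\}$ contains a neighbourhood of $S_{r_1+1}$, then $|\partial F|\ge a_0$. This holds because radial projection maps the part of $\partial F$ in $r_1\le r\le r_1+1$ onto a whole sphere.
\end{itemize}
By (\ref{little}), the area of $S_r$ tends to zero. Choose $r_2>r_1+3$ with $|S_{r_2}|<a_0/2$. Choose $h=h(r)>0$ satisfying the collar condition, with $h\le1$ on $r\le r_1+2$ and $\int h\,dv<a_0/2$. Comparison with $\{r>r_2\}$ shows that a minimiser has $|\partial F|<a_0$. By the first property $\partial F$ misses $S_{r_1+1}$, and by the second this sphere lies outside $F$. So we may take $r_*=r_1+1$.

We obtain a surface $\Sigma$ with negative mean curvature in $\psi^4g$. Since $\alpha^{-4}\bar g\to\psi^4g$ smoothly near $\Sigma$, it has $H<0$ for all large $\alpha$. Minimising area between $\Sigma$ and a large coordinate sphere, which has $H>0$, gives a closed stable minimal surface.

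Finally, suppose that the free data are purely rotational. The inequality $J(F\cup F')+J(F\cap F')\le J(F)+J(F')$ shows that there is a unique largest minimiser, and this is invariant under the rotation. The normal of the resulting $\Sigma$ is orthogonal to the generator. Thus $\bar K(n,n)=0$ and $\Sigma$ is trapped. This proves Theorem 1(b).

\section{Appearance of trapped surfaces}

Without symmetry we must make $-H$ exceed $|\bar K(n,n)|$ at every point. We have no useful pointwise bound on $\bar K$, but the Hamiltonian constraint supplies an integral bound, and the next lemma shows that this suffices. Let $c_0$ be the positive root of
\begin{equation}
16c_0^2+(1+c_0)^2=4. \label{c0}
\end{equation}
At $\sqrt{2/15}$ the left side is less than 4, since this reduces to $120<121$. Hence $4c_0^2>8/15$.

\medskip\noindent{\bf Lemma.} {\it For each $0<Q<2c_0$ there is an $\epsilon>0$ with the following property. On the punctured ball $0<|y|\le1$, let $\hat g$ be a smooth metric with $(1-\epsilon)\delta\le\hat g\le(1+\epsilon)\delta$, and let $h\ge0$ be a smooth function with $\int h^2d^3y\le4\pi Q^2$. Then there is a smooth open set $F\ni0$, with closure in $|y|<1$, whose boundary has mean curvature $\hat H\ge h$ for the normal pointing out of $F$.}

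\medskip
The proof is in the Appendix. To apply it, define
\begin{equation}
\Theta_\phi(R)=\frac1{4\pi R}\oint_{S_R}\partial_n\log(r\phi)\,dA,
\end{equation}
where the normal and the area element are those of $g$.

{\bf First}: there is an $R_0$, depending only on $g$, such that the data contain a trapped surface whenever $\Theta_\phi(R)\le1/40$ for some $R\ge R_0$. To see this, put $V=\log(r\phi)$. Equation (\ref{Lich}) says that $-\nabla^2\phi/\phi=\phi^4|\bar K|^2/8$, with the norm of $\bar K$ taken in $\bar g$. Therefore
\[
-{\rm div}(r^{-2}\nabla V)=r^{-2}\Big(|\nabla V|^2+\frac18\phi^4|\bar K|^2\Big)+r^{-1}\nabla^2r^{-1}.
\]
The last term is $O(r^{-4-\tau})$, and the flux at infinity vanishes. Integration gives
\begin{equation}
R\int_{r>R}r^{-2}\Big(|\nabla V|^2+\frac18\phi^4|\bar K|^2\Big)dv=4\pi\Theta_\phi(R)+O(R^{-\tau}), \label{flux}
\end{equation}
where the error depends only on $g$.

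Now invert the end by $y=Rx/r^2$. The metric $\hat g=R^2r^{-4}g$ equals $\delta+O(R^{-\tau})$ on the punctured unit ball, and $\bar g=u^4\hat g$ with $u=r\phi/\sqrt R$. The left side of (\ref{flux}) is exactly
\[
\int\Big(|\hat\nabla\log u|^2+\frac18u^4|\bar K|^2\Big)d\hat v.
\]
Set $h_0=\sqrt{2/3}\,u^2|\bar K|+4|\hat\nabla\log u|$. The Cauchy--Schwarz inequality bounds $h_0^2$ by $16/3+16=64/3$ times this integrand. So
\[
\frac1{4\pi}\int h_0^2\,d^3y\le\frac{64}{3}\cdot\frac1{40}+O(R^{-\tau})=\frac8{15}+O(R^{-\tau}).
\]
Fix $Q$ with $8/15<Q^2<4c_0^2$. If $R_0$ is large, the Lemma applies to some smooth $h>h_0$. The physical mean curvature of $\partial F$, for the normal $\hat n$ pointing out of $F$, is then
\[
u^{-2}(\hat H+4\partial_{\hat n}\log u)>\sqrt{2/3}\,|\bar K|\ge|\bar K(n,n)|.
\]
The last step uses that $\bar K$ is tracefree. In $M$, the set $F$ is a neighbourhood of infinity. Its complement is compact and has outward normal in the direction $-\hat n$, so $\partial F$ is trapped.

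{\bf Second}: if $\beta>4.9$, there are arbitrarily large $R$ with $\Theta_\psi(R)<1/40$. We may assume that $\beta<5$. Let $m(r)$ be the mean of $\log(r\psi)$ over the directions at radius $r$. By (\ref{upper}),
\[
m(r)\le\frac{5-\beta}4\log r+C.
\]
For a flat metric we would have $\Theta_\psi=rm'$. In general the difference is at most $Cr^{-1-\tau}\oint_{S_r}|\nabla\log(r\psi)|\,dA$. Multiplying $\nabla^2\psi\le0$ by $\chi^2/\psi$, for a cutoff $\chi$, gives $\int\chi^2|\nabla\log\psi|^2\le4\int|\nabla\chi|^2$. Hence $\int_{\rho<r<2\rho}|\nabla\log(r\psi)|^2dv\le C\rho$, and by Cauchy--Schwarz
\[
\int_\rho^{2\rho}|\Theta_\psi-rm'|\,\frac{dr}r\le C\rho^{-\tau}.
\]
These errors are summable over dyadic shells, so
\[
\int_{r_0}^R\Theta_\psi\,\frac{dr}r\le\frac{5-\beta}4\log R+C.
\]
The claim follows because $(5-\beta)/4<1/40$.

Fix such an $R\ge R_0$. By (\ref{limit}), $\Theta_\phi(R)=\Theta_{\hat\phi}(R)\to\Theta_\psi(R)$ as $\alpha\to\infty$. The first step now proves Theorem 1(c).

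\section{Absence of trapped surfaces}

Let $g$ be Euclidean and put $t=\log r$. We work on the cylinder $\tilde g=r^{-2}g=dt^2+\Omega$, where $\Omega$ is the metric of the unit sphere, with derivative $D$ and Laplacian $D^2$. Write a tracefree tensor as
\[
\tilde\sigma_{tt}=a,\qquad\tilde\sigma_{tA}=v_A,\qquad\tilde\sigma_{AB}=-\frac12a\Omega_{AB}+\Xi_{AB},
\]
with $\Xi$ tracefree. It is TT exactly when
\begin{equation}
\partial_ta+D^Av_A=0,\qquad\partial_tv_A-\frac12D_Aa+D^B\Xi_{AB}=0. \label{TT}
\end{equation}
We solve these equations by scalar potentials, as is standard \cite{DF}. If $\tilde\sigma$ vanishes for $t\le0$, then $\sigma=r^{-1}\tilde\sigma$ is a smooth TT tensor on $\mathbb R^3$, and $|\sigma|=r^{-3}A$ with $A=|\tilde\sigma|_{\tilde g}$. The function $w=r^{1/2}\phi$ satisfies $\bar g=w^4\tilde g$ and
\begin{equation}
-\tilde\nabla^2w+\frac14w=\frac18\alpha^8A^2w^{-7}. \label{cyl}
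\end{equation}
For a surface with normal $\tilde n$ and mean curvature $\tilde H$ in $\tilde g$,
\begin{equation}
w^2H=\tilde H+4\partial_{\tilde n}\log w,\qquad w^2\bar K(n,n)=\alpha^4w^{-4}\tilde\sigma(\tilde n,\tilde n). \label{HK}
\end{equation}

Both examples use a foliation of $\mathbb R^3\setminus\{0\}$ by nested spheres. Any surface touches some leaf from the inside. At that point the two outward normals agree, and the expansions $H_\pm$ of the surface are at least those of the leaf.

\subsection{Fall-off $r^{-3}$}

For a function $Y$ on the sphere put $\xi=*dY$, $T_{AB}=D_A\xi_B+D_B\xi_A$ and $U=(D^2+2)Y$. Then $T$ is tracefree and $D^BT_{AB}=(*dU)_A$. So
\[
a=0,\qquad v=f(t)\,{*dU},\qquad\Xi=-f'(t)\,T
\]
solves (\ref{TT}) for any $f$. We have $A^2=2f^2|dU|^2+f'^2|T|^2$, and hence
\begin{equation}
\partial_tA^2=2f'\left(2f|dU|^2+f''|T|^2\right). \label{mono}
\end{equation}

Suppose that $\partial_tA^2\ge0$. Differentiating (\ref{cyl}) gives
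\[
\Big(-\tilde\nabla^2+\frac14+\frac78\alpha^8A^2w^{-8}\Big)\partial_tw=\frac18\alpha^8w^{-7}\partial_tA^2\ge0.
\]
Also $\partial_tw=r^{1/2}(\phi/2+r\partial_r\phi)$ is positive for large $|t|$. By the maximum principle it is positive everywhere. As $a=0$, (\ref{HK}) shows that all coordinate spheres have $H_+=H_->0$. Theorem 2(a) will therefore follow once (\ref{mono}) is made nonnegative.

For the purely rotational example, take $Y=3\cos^2\theta-1$. Let $f$ be smooth and convex, zero for $t\le0$ and equal to $t-1$ for $t\ge2$. Then (\ref{mono}) is nonnegative and $|\sigma|=O(r^{-3}\log r)$.

To remove the logarithm we need $f$ to be bounded, and for this we construct a $Y$ with $|T|\le C|dU|$. Let $z=\cos\theta$, and divide the sphere into three equal open lunes. Each is a rectangle in the coordinates $(\varphi,z)$. Identify it with a plane by a diffeomorphism which commutes with the half-turns about the centres. For $0\le\lambda\le1$, let $\Phi_\lambda$ rotate the circle of radius $\varrho$ in this plane through the angle $\lambda\pi\chi(\varrho)$. Here $\chi$ has compact support and equals 1 on a long interval $[0,\varrho_0]$. Doing the same in all three lunes gives diffeomorphisms $\Phi_\lambda$ of the sphere.

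Each $U_\lambda=z\circ\Phi_\lambda$ is invariant under rotation by $2\pi/3$, equals $z$ near the poles, and has no critical points other than the poles. We have $U_0=z$, while $U_1=-z$ outside a set of small area. So $\int zU_\lambda=0$ for some $\lambda$, and we take this $U_\lambda$ as $U$. By its symmetry, $U$ is orthogonal to the other first harmonics as well. Thus $(D^2+2)Y=U$ has a smooth solution with the same symmetry.

A tracefree symmetric $2\times2$ matrix invariant under rotation by $2\pi/3$ is zero. Hence $T=O(\sin\theta)$ at the poles, where $|dU|=\sin\theta$. This gives $|T|\le C|dU|$ everywhere.

Let $f_0$ be smooth and nondecreasing, zero for $t\le0$, convex and positive on $(0,1/2]$, and equal to 1 for $t\ge1$. For large $\ell$, the function $f(t)=f_0(t/\ell)$ satisfies $C^2f''\ge-2f$. Then (\ref{mono}) is nonnegative and $|\sigma|=O(r^{-3})$, which proves Theorem 2(a). The energy of these data grows like $\alpha^2$, by Theorem 1(a).

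\subsection{Faster fall-off}

Let $\beta=3+4\gamma$ with $0<\gamma<1/\sqrt{20}$. Take $f=f_0(t)e^{-4\gamma t}$, so that $f'\ge-4\gamma f$ and $|f|+|f'|+|f''|\le Cf(t+1)$. Below, all constants and limits are uniform in $t$ and $\alpha$.

{\bf First}: we build tensors for which $A^2$ is nearly spherically symmetric. For any $Y$, put
\[
a=fD^2(D^2+2)Y,\qquad v=-f'\,d(D^2+2)Y,
\]
and let $\Xi$ be the tracefree Hessian on the sphere of $fD^2Y+2f''Y$. The divergence of the tracefree Hessian of a function $c$ is $\frac12d(D^2+2)c$, so (\ref{TT}) holds.

Choose $Y=N^{-4}\zeta(\theta)B(N\theta)$. Here $B$ is smooth and periodic, with $|B''''|\le1$ and with $|B''''|=1$ on most of a period. The cutoff $0\le\zeta\le1$ vanishes near the poles and equals 1 on most of the sphere. Only the terms in which four derivatives fall on $B$ survive as $N\to\infty$. Choosing first $B$ and $\zeta$, and then $N$, we obtain for each integer $j\ge1$ a TT tensor
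\begin{equation}
\tilde\sigma_j=f\,s_j(\theta)\,(dt^2-\sin^2\theta\,d\varphi^2)+e_j,\qquad|e_j|\le f(t+1)/j, \label{osc}
\end{equation}
where $s_j=\zeta B''''(N\theta)$ satisfies $|s_j|\le1$ and $\int_{S^2}(1-s_j^2)\le1/j$. It has the required fall-off, and
\begin{equation}
\Big|\frac18A_j^2-\frac14f^2\Big|\le f(t+1)^2m_j,\qquad m_j=C(1-s_j^2+1/j). \label{mj}
\end{equation}
The $m_j$ are bounded and tend to zero in $L^4(S^2)$.

{\bf Second}: we study the spherical model. Let $W(t)$ solve (\ref{cyl}) with $A^2=2f^2$, where $r^{-1/2}W$ is regular at the origin and tends to 1 at infinity. Put $p=-W'/W$ and $\kappa=\alpha^4fW^{-4}$. Then
\begin{equation}
p'=p^2-\frac14+\frac14\kappa^2,\qquad\kappa'\ge4(p-\gamma)\kappa. \label{ode}
\end{equation}
Since $r^{-1/2}W$ is radial and superharmonic, $p\ge-1/2$, with equality for $t\le0$. The function $Z=W'+\gamma W$ is positive for large $|t|$ and satisfies
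\[
-Z''+\Big(\frac14+\frac74\kappa^2\Big)Z=\frac14\alpha^8W^{-7}\left[(f^2)'+8\gamma f^2\right]\ge0.
\]
So $Z\ge0$, that is, $p\le\gamma$. Now (\ref{ode}) gives $\int_t^{t+1}\kappa^2\le5$ and $\kappa'\ge-4\kappa$. Hence $\kappa\le\Lambda$ for an absolute constant $\Lambda$.

The quantity $P=\kappa-4p$ equals 2 for $t\le0$, and by (\ref{ode})
\[
P'\ge1-4p^2-16\gamma p-4(p+\gamma)P-P^2.
\]
At a point where $P=d\in(0,4\gamma)$ we have $|p|\le\gamma$, because $\kappa\ge0$. There $P'\ge1-20\gamma^2-8\gamma d-d^2$. This is positive for small $d$, since $20\gamma^2<1$. So $P$ never falls to such a value $d$:
\begin{equation}
\kappa-4p\ge d>0. \label{margin}
\end{equation}

{\bf Third}: we show that the true solution $w_j$ satisfies $w_j/W\to1$ uniformly in $C^1$ on the cylinder. The Green function of $-\tilde\nabla^2+1/4$ is
\[
\frac1{4\pi}\left(2\cosh(t-t')-2\,\omega\cdot\omega'\right)^{-1/2}\le\frac{e^{-|t-t'|/2}}{2\pi|\omega-\omega'|},
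\]
where $\omega,\omega'\in S^2$. Let $y_j$ be the potential of $\alpha^8f(t+1)^2W^{-7}m_j$. We have $|p|\le1/2$, and $1/|\omega-\omega'|$ lies in $L^{4/3}(S^2)$. H\"older's inequality and a unit shift of $t'$ therefore give
\[
y_j\le C\|m_j\|_{L^4}\int e^{-|t-t'|/2}(\kappa^2W)(t')\,dt'\le4C\|m_j\|_{L^4}W.
\]
The last step uses $W=e^{t/2}+\frac14\int e^{-|t-t'|/2}(\kappa^2W)(t')\,dt'$.

For large $j$, (\ref{mj}) shows that $W+y_j$ is a supersolution and $W-y_j$ a positive subsolution of (\ref{cyl}). After multiplication by $r^{-1/2}$, both are regular at the origin and tend to 1 at infinity. Thus $|w_j-W|\le y_j$, and $z_j=w_j/W\to1$ uniformly. Moreover
\[
-\tilde\nabla^2z_j+2p\,\partial_tz_j=\frac18\alpha^8A_j^2W^{-8}z_j^{-7}-\frac14\kappa^2z_j.
\]
The right side is bounded by $C(|z_j-1|+m_j)$. Local $W^{2,4}$ estimates give the convergence in $C^1$.

{\bf Fourth}: we construct the foliation. Let $u_j(\theta)$ solve
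\[
-D^2u_j=\Lambda(1-s_j^2)-\frac\Lambda{4\pi}\int_{S^2}(1-s_j^2).
\]
Integrating once in $\theta$ shows that $du_j\to0$ uniformly and that the Hessian of $u_j$ stays bounded. The leaves $t=u_j(\theta)+{\rm const}$ therefore have $\tilde n=\partial_t+o(1)$ and $\tilde H=\Lambda(1-s_j^2)+o(1)$. By (\ref{HK}), (\ref{osc}) and (\ref{margin}),
\begin{eqnarray*}
w_j^2\left(H+|\bar K(n,n)|\right)&=&\Lambda(1-s_j^2)-4p+\kappa|s_j|+o(1)\\
&\ge&\kappa-4p+o(1)\ \ge\ d+o(1).
\end{eqnarray*}
Fix $j$ large. Then, for every $\alpha$, each point of each leaf has $\max(H_+,H_-)>0$. No surface is trapped, and Theorem 2(b) is proved.

By Theorem 1(b), these same data contain surfaces with $H<0$ when $\alpha$ is large. For such fall-off, then, the extrinsic curvature can obstruct trapping at every amplitude. The example does not exclude surfaces on which only one of $H_\pm$ is negative. The threshold for these lies between 3 and 4.9, and its value also remains open.

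\section{Appendix: Proof of the Lemma}

Write $\rho=|y|$, and let $q(\rho)$ be the root mean square of $\rho h$ over the sphere of radius $\rho$. Then $\int_0^1q^2d\rho\le Q^2$, so $\int_0^1q\,d\rho\le Q$. Fix $Q'\in(Q,2c_0)$.

{\bf First}: we choose the shell. Put $I(\rho)=\int_0^\rho\rho'q(\rho')\,d\rho'$. By Fubini's theorem,
\[
\int_0^1q\,d\rho=I(1)+\int_0^1\rho^{-2}I\,d\rho.
\]
So $I(\rho)<Q'\rho^2/2$ for some $\rho\in(0,1]$. Restricting to this ball and rescaling, we may assume that
\begin{equation}
\int_0^1\rho\,q\,d\rho<Q'/2. \label{A1}
\end{equation}
Take a small $\rho_1>0$, to be fixed in terms of $Q'$ and $\epsilon$ alone. Increase $h$ near $\rho=\rho_1$ so that the collar condition holds and (\ref{A1}) is preserved. Let $F$ minimise (\ref{J}) for the metric $\hat g$, with $1/\rho$ in the role of $r$. Thus $\{\rho<\rho_1\}\subset F\subset\{\rho<1\}$.

Put $s=\log\rho$ and $s_1=\log\rho_1$. Let $\mu(s)$ be the fraction of the sphere of radius $e^s$ which lies in $F$. For $s>0$ we set $\mu=q=0$.

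It suffices to show that $\mu$ vanishes on a subset of $(s_1,0)$ of positive measure. Indeed, Sard's theorem then gives a sphere with $\mu=0$ which is transverse to $\partial F$. Such a sphere misses the closure of $F$. As in Section 4, the part of $F$ inside it is the required set. We therefore assume that $\mu>0$ almost everywhere on $(s_1,0)$, and derive a contradiction.

{\bf Second}: we bound the perimeter from above. Let $\zeta(s)\ge0$ be smooth and compactly supported in $s>s_1$. Comparing $F$ with $F\setminus\{\zeta>l\}$ gives, for almost every $l>0$,
\[
|\partial F\cap\{\zeta>l\}|\le|F\cap\{\zeta=l\}|+\int_{F\cap\{\zeta>l\}}h\,d\hat v.
\]
Here $\partial F$ includes any portion on $\rho=1$. Integrating in $l$ and using the coarea formula, we get
\[
\int_{\partial F}\zeta\,d\hat A\le\int_F(|\hat\nabla\zeta|+\zeta h)\,d\hat v.
\]
Let $4\pi\Pi$ be the measure on the $s$-axis obtained by projecting the area of $\partial F$, computed in the cylinder metric $ds^2+\Omega$. Passing to the Euclidean metric and applying Cauchy--Schwarz on each sphere gives
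\begin{equation}
\int\zeta e^{2s}d\Pi\le L\int\left(|\zeta'|\mu+\zeta q\sqrt\mu\right)e^{2s}ds, \label{A2}
\end{equation}
where $L\ge1$ depends only on $\epsilon$ and tends to 1 with $\epsilon\to0$. We fix $\epsilon$ so small that $c_1=1+c_0-L$ satisfies $2c_1>LQ'$.

Let a subscript $k$ denote convolution in $s$ with a nonnegative mollifier supported in $[-1/k,1/k]$. A translation changes the weight $e^{2s}$ only by a constant factor. Hence (\ref{A2}) also holds with $\Pi_k$, $\mu_k$ and $(q\sqrt\mu)_k$, for $\zeta$ supported in $s>s_1+1/k$.

{\bf Third}: we bound the perimeter from below. Split the unit normal of $\partial F$ in the cylinder into an axial part $n_s$ and a part $n^\top$ tangent to the spheres. For a test function $\eta(s)\ge0$, the divergence theorem gives $\int_{\partial F}\eta\,n_s=4\pi\int\eta'\mu\,ds$. The coarea formula and the isoperimetric inequality on $S^2$ give
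\[
\int_{\partial F}\eta\,|n^\top|\ge4\pi\int\eta\lambda\,ds,\qquad\lambda=\sqrt{\mu(1-\mu)}.
\]
Take for $\eta$ a translate of the mollifier. Since $n_s^2+|n^\top|^2=1$, the triangle inequality yields
\begin{equation}
\Pi_k\ge\sqrt{(\mu_k')^2+\lambda_k^2}. \label{A3}
\end{equation}

{\bf Fourth}: we combine the two bounds. Put $\nu=\sqrt{\mu_k+1/k}$ and $\zeta=\chi/\nu$. Here $\chi$ is smooth and nondecreasing, zero for $s\le s_1+1$, and equal to 1 for $s\ge s_1+2$. No cutoff is needed for large $s$, where all the integrands vanish. By (\ref{A3}), Cauchy--Schwarz and (\ref{c0}),
\[
\zeta\Pi_k\ge\chi\sqrt{4\nu'^2+(\lambda_k/\nu)^2}\ge\chi\left[(1+c_0)|\nu'|+2c_0\lambda_k/\nu\right].
\]
We also have $|\zeta'|\mu_k\le\chi|\nu'|+\chi'\nu$ and $\zeta(q\sqrt\mu)_k\le\chi\sqrt{(q^2)_k}$. Substituting in the mollified form of (\ref{A2}), and using $c_1\le c_0$, we find
\begin{equation}
c_1\int\chi\left(|\nu'|+2\lambda_k/\nu\right)e^{2s}ds\le L\int\chi\sqrt{(q^2)_k}\,e^{2s}ds+C\rho_1^2, \label{A4}
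\end{equation}
with an absolute constant $C$. Since $\nu(1)=k^{-1/2}$ and $\chi'\ge0$, integration by parts gives
\[
\int\chi|\nu'|e^{2s}ds\ge-\int_{-\infty}^1\chi\nu'e^{2s}ds\ge2\int_{-\infty}^0\chi\nu e^{2s}ds-e^2k^{-1/2}.
\]
At almost every point where $\mu>0$,
\[
\nu+\lambda_k/\nu\to\sqrt\mu+\sqrt{1-\mu}\ge1\qquad(k\to\infty).
\]
Fatou's lemma on the left of (\ref{A4}), and dominated convergence and (\ref{A1}) on the right, now give
\[
c_1(1-e^4\rho_1^2)=2c_1\int_{s_1+2}^0e^{2s}ds\le\frac12LQ'+C\rho_1^2.
\]
As $2c_1>LQ'$, this is false for small $\rho_1$. The Lemma follows.

\end{document}
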